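# A short elementary proof of the Manin–Peyre conjecture for the threefold $x_0y_0^2+x_1y_1^2+x_2y_2^2=0$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $V\subset\mathbb P^2\times\mathbb P^2$ be the threefold
$$q_x(y):=x_0y_0^2+x_1y_1^2+x_2y_2^2=0,$$
and let $U$ be the open set where no coordinate vanishes. Let $N_U(B)$ count the points of $U(\mathbb Q)$ with $|x|^2|y|\le B$, where $x,y$ are primitive integer representatives and $|\cdot|$ is the sup-norm.

**Theorem.** *As $B\to\infty$,*
$$N_U(B)=\frac{12\pi-14}{\zeta(2)\zeta(3)}\,B\log B+O\big(B(\log\log B)^3\big),$$
*and the leading constant is Peyre's.*

**Previous work.** Le Boudec [LB] proved that $N_U(B)\asymp B\log B$. Zhao [Z] proved the asymptotic formula with error $o(B\log B)$, and his is the only earlier proof I know. It relies on Heath-Brown's uniform theorem for smoothed counts on conics [HB] and on the conic bound of Browning and Heath-Brown [BHB]. It also uses Le Boudec's upper bound, together with his fifteen-variable parametrization and box estimate.

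**What is new.** The proof below uses none of these results and gives a better error term. The count needs only textbook facts: Hasse–Minkowski, quadratic and Hilbert reciprocity, Hensel's lemma, the size of Gauss sums, and reduction of plane lattices. There are three simplifications.

1. The single identity $f_s\times f_t=4\,\mathrm{diag}(x)f$ parametrizes the primitive zeros of every conic in the family, with no coprimality, squarefreeness or balance conditions on $x$. Conics and lines are then both counted by one plane lattice lemma, without smoothing.
2. The same parametrization gives an almost sharp upper bound in boxes. This replaces Le Boudec's results and Zhao's shape estimates.
3. The singular series is averaged, with a power saving, by expanding it into periodic functions. The constant then comes directly from Fubini's theorem.

**What is borrowed.** I keep the outline of [Z] and [HL], which is to use both fibrations and average the leading constants of the conics. As in [Z], the errors are controlled by the smallest point of each fibre, and Hilbert reciprocity supplies a factor 2. Parametrizations by forms of discriminant $-4x_jx_k$ are classical (see [CR], [S]), and sorting zeros into classes is the starting point of [HB]. The splitting of divisors in §4 follows [FS]. Lemma 5 is standard (compare [FI]), and I include its proof.

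**Notation.** Throughout, $\{i,j,k\}=\{0,1,2\}$, and $\mathcal P$ is the set of primitive vectors in $\mathbb Z^3$ with no zero coordinate. The divisor functions are $\tau$ and $\tau_3$. Put
$$\Delta=\Delta(x)=4|x_0x_1x_2|,\qquad \kappa=\frac1{\zeta(2)\zeta(3)},\qquad I=48\pi-56.$$
For $p$-adic $x$, read $\Delta=4x_0x_1x_2$.

## 2. Local densities

A real or $p$-adic hypersurface $F(t)=0$ carries the Leray measure $dt_2\cdots dt_n/|\partial F/\partial t_1|$, which does not depend on the variable eliminated. For $\Delta\neq0$ and $y\ne0$, define:

- $\sigma_\infty(x)$, the measure of $\{y\in[-1,1]^3:q_x(y)=0\}$;
- $J(y)$, the measure of $\{x\in[-1,1]^3:q_x(y)=0\}$;
- $\sigma_p(x)$, the measure of $\{y\in\mathbb Z_p^3\text{ primitive}:q_x(y)=0\}$, except that $\sigma_p(x)=0$ if $p\mid x$.

Put $\mathfrak S(x)=\prod_p\sigma_p(x)$. For $p\nmid x$, the number $\sigma_p(x)$ is the usual density
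$$\lim_{l\to\infty} p^l\operatorname{meas}\{y\text{ primitive}:p^l\mid q_x(y)\}.$$
It is positive exactly when the conic has a $\mathbb Q_p$-point. It is unchanged when the $x_i$ are multiplied by squares of units.

The functions $\sigma_\infty$ and $J$ are homogeneous of degrees $-1$ and $-2$, and $J(y)\le4|y|^{-2}$. Both *vary slowly*: multiplying the coordinates by factors $1+O(\epsilon)$, with $\epsilon$ small, multiplies them by $1+O(\epsilon)$. Indeed, rescaling the other three variables undoes such a change, and it replaces the cube by a box lying between two dilates of ratio $1+O(\epsilon)$.

Put $\chi_p(x)=\big(\frac{-x_jx_k}p\big)$ if $p\,\|\,\Delta$ and $p\mid x_i$. Otherwise put $\chi_p(x)=0$.

**Lemma 1.**

(a) *We have $\int_{[-1,1]^3}\sigma_\infty=\int_{[-1,1]^3}J=I$ and $\int_{\mathbb Z_p^3}\sigma_p=(1-p^{-2})(1-p^{-3})$.*

(b) *We can write $\sigma_p=(1-p^{-2})\,g_p\,(1+\chi_p)$, where for $p^\nu\|\Delta$*
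$$g_p(x)=1\quad(\nu=0),\qquad g_p(x)=\frac p{p+1}\quad(\nu=1),\qquad g_p(x)\ll\nu p^{\nu/4}\quad(\nu\ge2).$$

*Proof.* (a) By Fubini, both real integrals equal the measure of $\{q_x(y)=0\}$ in $[-1,1]^6$. Substitute $u_i=x_iy_i^2$ for $x_i$, so that $u_0+u_1+u_2=0$. Integrating $y_i^{-2}$ over $|u_i|\le y_i^2\le1$ gives $\phi(|u_i|)$, where $\phi(u)=2(u^{-1/2}-1)$. There are six sign patterns, so the measure is
$$6\int_0^1\phi(w)\int_0^w\phi(u)\phi(w-u)\,du\,dw=48\int_0^1(w^{-1/2}-1)(\pi-4\sqrt w+w)\,dw=I.$$
Over $\mathbb Z_p$, the primitive $y$ have measure $1-p^{-3}$. For each of them, the primitive $x$ in the plane $q_x(y)=0$ have measure $1-p^{-2}$. Apply Fubini again.

(b) If $\nu=0$, there are $p^2-1$ nonzero zeros modulo $p$, all smooth. If $\nu=1$ and $p\mid x_0$, every primitive $p$-adic zero has $p\nmid y_1y_2$. There are $p(p-1)(1+\chi_p)$ such zeros modulo $p$, all smooth. Hensel's lemma settles both cases.

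In general, for $p\nmid x$, orthogonality gives
$$\sigma_p(x)=\sum_{l\ge0}\ \sum_{a\in(\mathbb Z/p^l)^\times}\ \int_{\mathbb Z_p^3\setminus p\mathbb Z_p^3}e\big(aq_x(y)/p^l\big)\,dy,$$
where $e$ is the standard additive character. Let $\nu_i=v_p(x_i)$, with $\nu_0=0$ say. By the bound for Gauss sums, the integral of $e(ax_it^2/p^l)$ over $\mathbb Z_p$ or $p\mathbb Z_p$ is $\ll\min(1,p^{(\nu_i-l)/2})$. So the $l$-th term is
$$\ll p^l\,p^{-l/2}\,p^{(\nu_1-l)/4}\,p^{(\nu_2-l)/4}\le p^{\nu/4},$$
and it is also $\ll p^{(\nu-l)/2}$. Use the first bound for $l\le\nu$ and the second for $l>\nu$. ∎

For integral $x$, write $\Delta=nm$, where $n$ is the product of the primes $p\,\|\,\Delta$. Thus $n$ is odd and $m$ is squarefull. Put $G=\prod_pg_p$. Lemma 1 gives
$$G(x),\ \mathfrak S(x)\ll\tau(\Delta)^{O(1)}m^{1/4}.\tag{1}$$
Each value of $\Delta$ comes from at most $8\tau(\Delta)^2$ vectors $x$. Hence, for fixed $c$ and $X\ge1$,
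$$\sum_{0<|x_0|,|x_1|,|x_2|\le X}\frac{\tau(\Delta)^c\,m^{1/2}}{\Delta}\ll\prod_{p\le 2X}\big(1+O(1/p)\big)\ll(\log2X)^{O(1)}.\tag{2}$$

## 3. Counting on one fibre

**Lemma 2.** *Let $\Lambda$ be a lattice in a Euclidean plane and $\mathcal D$ a disc centred at $0$. Let $\rho$ be the radius of $\mathcal D$ divided by the length of a shortest nonzero vector of $\Lambda$.*

(a) *$\mathcal D$ contains $O(1+\operatorname{area}\mathcal D/\det\Lambda)$ primitive vectors of $\Lambda$.*

(b) *Let $\mathcal R\subset\mathcal D$ be compact, with boundary on at most six lines or conics, and let $Q$ be a positive integer. The number of $v\in\Lambda\cap\mathcal R$ with $v\notin p\Lambda$ for all $p\nmid Q$ is*
$$\frac{\operatorname{area}\mathcal R}{\det\Lambda}\prod_{p\nmid Q}(1-p^{-2})+O\big(\rho\log(2+\rho)\big).$$

*Proof.* (a) If there are more than two such vectors, order them by angle. Consecutive ones form, with $0$, non-overlapping triangles in $\mathcal D$ of area at least $\frac12\det\Lambda$.

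(b) The number of nonzero lattice points in $\mathcal R$ is $\operatorname{area}\mathcal R/\det\Lambda+O(\min(\rho,\rho^2))$. Indeed, if $\rho<1$ there are none, and the main term is $O(\rho^2)$. If $\rho\ge1$, take coordinates in a reduced basis. Then $\mathcal R$ lies in a square of side $O(\rho)$, so its boundary meets $O(\rho)$ unit squares.

Apply this to $d\Lambda$, multiply by $\mu(d)$, and sum over $d$ coprime to $Q$. ∎

### Lines

For primitive $y$, let $L_y(X)$ count the primitive $x$ with $q_x(y)=0$ and $|x|\le X$. The integer solutions $x$ form a plane lattice of determinant $(y_0^4+y_1^4+y_2^4)^{1/2}$, and $J(y)$ is the area of the section of $[-1,1]^3$ divided by this determinant. Let $\lambda'(y)$ be the least $|x|$ of a nonzero integer solution. For $X\ge1$, Lemma 2 gives
$$L_y(X)\ll1+\frac{X^2}{|y|^2},\qquad L_y(X)=\frac{J(y)X^2}{\zeta(2)}+O\Big(\frac{X\log2X}{\lambda'(y)}\Big).\tag{3}$$

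### Conics

Let $R$ be one of $\mathbb Z,\mathbb Z_p,\mathbb Q,\mathbb Q_p,\mathbb R$. Call a vector *primitive* if its coordinates generate $R$. Fix $x\in R^3$ with $x_0x_1x_2\ne0$, and put $A=\operatorname{diag}(x_0,x_1,x_2)$.

A *parametrization* over $R$ is a nonzero map $f(s,t)=as^2+2bst+ct^2$, with $a,b,c\in R^3$, whose partial derivatives satisfy $f_s\times f_t=4Af$. Equivalently,
$$a\times b=Aa,\qquad a\times c=2Ab,\qquad b\times c=Ac.\tag{4}$$
Since $2f=sf_s+tf_t$, we have $q_x(f)=f\cdot Af=0$. The group $\mathrm{PGL}_2(R)$ acts on parametrizations by $f^\gamma=(f\circ\gamma)/\det\gamma$. A *class* is an $\mathrm{SL}_2(R)$-orbit. All members of a class take the same values on $R^2$.

**Lemma 3.**

(a) *Every primitive zero of $q_x$ is a value of exactly one class.*

(b) *Every parametrization has $a_ic_i-b_i^2=x_jx_k$ and $\det(a,b,c)=2x_0x_1x_2$.*

(c) *Over a field, $\mathrm{PGL}_2$ acts freely and transitively on the parametrizations, if there are any.*

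*Proof.* (a) If $f(v)$ is primitive then so is $v$, and we may move $v$ to $(1,0)$. So, given a primitive zero $a$, we must show that (4) has a solution, unique up to the substitutions $s\mapsto s+rt$.

Choose $w$ with $a\cdot w=1$. The solutions of the first equation are $b=(Aa)\times w+ra$ with $r\in R$, and the substitutions change $r$ at will. As $a\times b\neq0$, the other two equations have at most one solution $c$.

To find it, let $M$ be the matrix of $u\mapsto Au+b\times u$. Then $Ma=0$, and $M$ has rank at least 2 because $M+M^T=2A$. So the columns of the adjugate of $M$ are multiples of the primitive vector $a$. That is, $\operatorname{adj}M=ac^T$ with $c\in R^3$. From $(\operatorname{adj}M)M=0$ we get $M^Tc=0$, which is the third equation. Computing cofactors gives, for $(i,j,k)$ in cyclic order,
$$a_ic_i=b_i^2+x_jx_k,\qquad a_ic_j=b_ib_j+x_kb_k,\qquad a_jc_i=b_ib_j-x_kb_k.$$
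The last two identities give the second equation.

(b) Both quantities are $\mathrm{SL}_2$-invariant, and over the fraction field every class contains an $f$ constructed as above. We have just seen the first formula. By (4), $\det(a,b,c)$ equals both $c\cdot Aa=q_x(b)+3x_0x_1x_2$ and $-2b\cdot Ab=-2q_x(b)$. This gives the second.

(c) By (b), $f$ induces an isomorphism from $\mathbb P^1$ onto the conic. So the action is free. Moreover every nontrivial zero has the form $rf(v)$, and is thus a value of $f^\gamma$ whenever $\det\gamma=1/r$. Transitivity now follows from (a). ∎

We record three consequences.

- By (b), $f(v)$ determines $v$ up to sign.
- Since $\partial(f_1,f_2)/\partial(s,t)=4x_0f_0$, the Leray measure $dy_1dy_2/|2x_0y_0|$ pulls back to $|2|\,ds\,dt$ at every place.
- By (c), each $\mathrm{PGL}_2(R)$-orbit consists of $[R^\times:R^{\times2}]$ classes. For $\mathbb Z_p$ this number is $2/|2|_p$. For $\mathbb Z$ and $\mathbb R$ there are two classes, those of $f(s,t)$ and $-f(s,-t)$.

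Let $q_x$ be real and indefinite, with $x_ix_j>0$. For any real parametrization, $f_k$ is a definite form of determinant $x_ix_j$. So Lemma 3(a) and these remarks give
$$\tfrac12\sigma_\infty(x)=\operatorname{area}\{|f|\le1\}\le\operatorname{area}\{|f_k|\le1\}=\frac\pi{\sqrt{x_ix_j}}\ll\Big(\frac{|x|}\Delta\Big)^{1/2}.\tag{5}$$

For $x\in\mathcal P$, let $C_x(Y)$ count the primitive integer zeros of $q_x$ with $|y|\le Y$. Let $\lambda(x)$ be the least $|y|$ of a primitive integer zero, or $\infty$ if there is none.

**Proposition 4.** *For $x\in\mathcal P$ and $Y\ge1$,*
$$C_x(Y)=\tfrac12\sigma_\infty(x)\mathfrak S(x)Y+O\bigg(\tau(\Delta)^{O(1)}\Big(\frac{m|x|^3}\Delta\Big)^{1/4}\Big(\frac Y{\lambda(x)}\Big)^{1/2}\log2Y\bigg).\tag{6}$$
*If $Y\ge|x|$, then*
$$C_x(Y)\ll(\log\log\Delta)^2\,\mathfrak S(x)\,(|x|/\Delta)^{1/2}\,Y.\tag{7}$$

*Proof.* If the conic has no rational point, then $C_x(Y)=0$, and $\sigma_\infty\mathfrak S=0$ by Hasse–Minkowski. Otherwise Lemma 3 provides a parametrization $F$ over $\mathbb Z$.

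*A mass formula.* For a parametrization $f$ over $\mathbb Q_p$, let $\delta_p(f)$ be the measure of $\{v\in\mathbb Z_p^2:p\nmid f(v)\}$ if $f$ is defined over $\mathbb Z_p$, and $0$ otherwise. The primitive values of a class over $\mathbb Z_p$ have Leray measure $\frac12|2|_p\,\delta_p(f)$, and each orbit has $2/|2|_p$ classes. So Lemma 3(a) and (c) give
$$\sigma_p(x)=\sum_{\gamma\in\mathrm{PGL}_2(\mathbb Q_p)/\mathrm{PGL}_2(\mathbb Z_p)}\delta_p(F^\gamma).$$
If $p\nmid\Delta$ and $f$ is defined over $\mathbb Z_p$, Lemma 3(b) shows that $p\mid f(v)$ exactly when $p\mid v$. For such $p$ the term $\gamma=1$ is already $1-p^{-2}=\sigma_p(x)$, so the other terms vanish.

The cosets above are the lattices in $\mathbb Q_p^2$ up to scaling. A family of them, standard for almost all $p$, comes from a unique lattice in $\mathbb Q^2$ up to scaling, that is, from a unique coset in $\mathrm{PGL}_2(\mathbb Q)/\mathrm{PGL}_2(\mathbb Z)$. Put $\delta=\prod_p\delta_p$, and let $\mathcal F$ represent the $\mathrm{PGL}_2(\mathbb Z)$-orbits of integral parametrizations with $\delta>0$. Multiplying over $p$ gives the first of the two identities
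$$\mathfrak S(x)=\sum_{f\in\mathcal F}\delta(f),\qquad C_x(Y)=\sum_{f\in\mathcal F}\#\{v\in\mathbb Z^2:f(v)\text{ primitive},\ |f(v)|\le Y\}.\tag{8}$$
The second is Lemma 3(a), since each orbit has two classes with opposite values, and each value comes from two vectors $\pm v$.

*Sieving.* Let $f\in\mathcal F$ and $p\mid\Delta$. Some component of $f$ is nonzero modulo $p$, so the zero set of $f$ in $\mathbb F_p^2$ consists of the origin and $l\le2$ lines. Hence $\delta_p(f)\ge(1-1/p)^2$, and (8) gives
$$\#\mathcal F\ll\mathfrak S(x)\,(\Delta/\varphi(\Delta))^2\ll\mathfrak S(x)(\log\log\Delta)^2.\tag{9}$$
Let $\Gamma_1,\dots,\Gamma_l\subset\mathbb Z^2$ be the lattices above these lines. The condition $p\nmid f(v)$ has indicator
$$1-1_{\Gamma_1}-\dots-1_{\Gamma_l}+(l-1)1_{p\mathbb Z^2}.$$
The product over $p\mid\Delta$ is a sum of at most $\tau(\Delta)^2$ terms $\pm1_\Gamma$, where $\Delta\mathbb Z^2\subset\Gamma\subset\mathbb Z^2$. Taking mean values shows that $\sum\pm1/\det\Gamma=\prod_{p\mid\Delta}\delta_p(f)$.

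*Counting.* Let $x_ix_j>0$, and make $\mathbb R^2$ Euclidean using the definite form $|f_k|$. The vectors $v$ in (8) are primitive and lie in the disc $|f_k|\le Y$, whose area is at least 1 if $Y\ge|x|$. So Lemma 2(a), (5) and (9) give (7).

Next apply Lemma 2(b) to each $\Gamma$, with $Q=\Delta$ and $\mathcal R=\{|f|\le Y\}$. By (5) and (8), the main terms add up to $\frac12\sigma_\infty\mathfrak SY$.

It remains to bound $\rho$. For $v\in\mathbb Z^2\setminus0$, the vector $y=f(v)$ is a nontrivial integer zero, and $|x_i|y_i^2+|x_j|y_j^2=|x_k|y_k^2$. Every coordinate of $x$ has absolute value at least $\Delta/(4|x|^2)$, so
$$\lambda(x)^2\le|y|^2\le\frac{4|x|^3}\Delta f_k(v)^2.$$
Thus $\rho\ll(|x|^3/\Delta)^{1/4}(Y/\lambda(x))^{1/2}$, and trivially $\rho\le\sqrt Y$. With (9) and (1), this proves (6). ∎

## 4. The mean of the singular series

**Lemma 5.** *Let $\alpha_d,\beta_e\in[-1,1]$ be supported on odd squarefree $d\le D$ and $e\le E$. Then*
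$$S=\sum_{d,e}\alpha_d\beta_e\Big(\frac ed\Big)\ll(DE)^{1+\varepsilon}\min(D,E)^{-1/6}.$$

*Proof.* After splitting into classes modulo 4, quadratic reciprocity lets us assume $D\le E$. By Hölder's inequality there are signs $\xi_d$, for odd squarefree $d\le D$, such that
$$|S|^3\le D^2\sum_d\xi_d\Big(\sum_e\beta_e\Big(\frac ed\Big)\Big)^3\le D^2\sum_{r\le E^3}\tau_3(r)\Big|\sum_d\xi_d\Big(\frac rd\Big)\Big|.$$
For $d\ne d'$ the character $(\frac\cdot{dd'})$ is nonprincipal, so its partial sums are $O(D^2)$. Cauchy's inequality now gives $S^6\ll D^4E^{3+\varepsilon}(DE^3+D^4)\ll D^5E^{6+\varepsilon}$. ∎

**Proposition 6.** *Let $X\ge1$, and let $\mathcal B\subset[-X,X]^3$ be a box inside an open octant where $q_x$ is indefinite. Then*
$$\sum_{x\in\mathcal B\cap\mathbb Z^3}\mathfrak S(x)=2\kappa\operatorname{vol}\mathcal B+O(X^{3-1/400}).$$

*Proof.* For squarefree $d$, put $\chi_d=\prod_{p\mid d}\chi_p$. This vanishes unless $d\mid n$, and Lemma 1 gives
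$$\zeta(2)\mathfrak S(x)=G(x)\sum_{de=n}\chi_d(x).$$
The sum of $m^{-s}$ over squarefull $m$ converges for $s>1/2$. So by (1), the terms with $n\le X^2$ contribute, in absolute value,
$$\ll X^\varepsilon\sum_mm^{1/4}\min(X^2,X^3/m)\le X^{14/5+\varepsilon}\sum_mm^{1/4-4/5}\ll X^{14/5+\varepsilon}.\tag{10}$$

Suppose $G(x)\ne0$. Then the conic is soluble over $\mathbb R$ and at every $p\nmid n$. At $p\mid n$ it is insoluble exactly when $\chi_p(x)=-1$. By Hilbert reciprocity it is insoluble at an even number of places. Hence $\chi_n(x)=1$, so $\chi_d(x)=\chi_e(x)$ whenever $de=n$. With $z=X^{1/20}$, we obtain
$$\zeta(2)\sum_{x\in\mathcal B}\mathfrak S(x)=2S_1+S_2+O(X^{14/5+\varepsilon}),$$
where
$$S_1=\sum_{d\le z}\mu^2(d)\sum_{x\in\mathcal B}G(x)\chi_d(x),\qquad S_2=\sum_{x\in\mathcal B}G(x)\sum_{\substack{de=n\\ d,e>z}}\chi_d(x).$$

*The sum $S_1$.* Expand $G=\sum_{r\ge1}h_r$, where
$$h_r(x)=\prod_{p^\nu\|r}(g_p(x)-1)\,1_{p^\nu\|\Delta}.$$
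By Lemma 1, $|h_r|\le\psi(r)$ for a multiplicative $\psi$ with $\psi(p)=1/p$ and $\psi(p^\nu)\ll\nu p^{\nu/4}$. In particular $\sum_r\psi(r)\tau_3(r)r^{-4/5}$ converges.

If $p^\nu\|\Delta$, changing $x$ by a multiple of $p^{\nu+1}$ multiplies each $x_i$ by the square of a unit. This holds for $p=2$ too, because of the factor 4 in $\Delta$. So $h_r\chi_d$ has period $(rd)^2$. Writing $\langle\cdot\rangle$ for the mean over a period, we get
$$\mathcal E_{r,d}:=\sum_{x\in\mathcal B}h_r\chi_d-\langle h_r\chi_d\rangle\operatorname{vol}\mathcal B\ll\psi(r)(rd)^2X^2.$$

On the other hand, $h_r(x)\ne0$ forces a factorization $r=r_0r_1r_2$ with $r_i\mid4x_i$. So both terms of $\mathcal E_{r,d}$ are $\ll\psi(r)\tau_3(r)X^3/r$. Therefore
$$\sum_{d\le z}\sum_r|\mathcal E_{r,d}|\ll\sum_{d\le z}\sum_r\frac{\psi(r)\tau_3(r)X^3}r\Big(\frac{r^3d^2}X\Big)^{1/15}\ll X^{3-1/100}.$$

By the Chinese remainder theorem and absolute convergence,
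$$\sum_r\langle h_r\chi_d\rangle=\prod_{p\nmid d}\int_{\mathbb Z_p^3}g_p\ \prod_{p\mid d}\int_{\mathbb Z_p^3}g_p\chi_p.$$
Here $\int g_p\chi_p=\frac p{p+1}\int\chi_p=0$, since half the units are nonresidues. Lemma 1 then gives $\int g_p=1-p^{-3}$. Only $d=1$ survives, so
$$S_1=\operatorname{vol}\mathcal B/\zeta(3)+O(X^{3-1/100}).$$

*The sum $S_2$.* Write $|x_i|=m_id_ie_i$, with $d_i=\gcd(d,x_i)$ and $e_i=\gcd(e,x_i)$, so that $m=4m_0m_1m_2$. Fix the $m_i$, and put the six variables $d_i,e_i$ into dyadic ranges. The product of the sizes of these ranges is $O(X^3/m)$.

Call a variable *long* if its range contains a number above $z^{1/3}$. As $d,e>z$, some $d_i$ and some $e_j$ are long. If we cannot choose $i\ne j$, the four variables with the other two indices are not long. Then $n\le Xz^{4/3}\le X^2$, and (10) applies.

So let $d_i$ and $e_j$ be long, with $i\ne j$. Fix the other four variables. Also fix the classes of $d_i$ and $e_j$ in $\mathbb Z_p^\times/\mathbb Z_p^{\times2}$ for all $p\mid m$, which can be done in $O(X^\varepsilon)$ ways. Then $\prod_{p\mid m}g_p(x)$ is a constant, of size $O(X^\varepsilon m^{1/4})$.

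The symbol
$$\chi_d(x)=\Big(\frac{-x_1x_2}{d_0}\Big)\Big(\frac{-x_0x_2}{d_1}\Big)\Big(\frac{-x_0x_1}{d_2}\Big)$$
contains the factor $(\frac{e_j}{d_i})$, which also enforces $\gcd(d_i,e_j)=1$. Every other factor and summation condition involves at most one of $d_i,e_j$. So Lemma 5 saves a factor $z^{1/18}$, and
$$S_2\ll X^{14/5+\varepsilon}+X^{3+\varepsilon}z^{-1/18}\sum_mm^{-3/4}\ll X^{3-1/360+\varepsilon}.\qquad∎$$

**Corollary 7.** *There is $\eta>0$ such that, summing over $x\in\mathcal P$ with $q_x$ indefinite and over $y\in\mathcal P$,*
$$\sum_{|x|\le X}\sigma_\infty(x)\mathfrak S(x)=2\kappa IX^2+O(X^{2-\eta}),\qquad\sum_{|x|\le X}\frac{\mathfrak S(x)}{\Delta^{1/2}}\ll X^{3/2},$$
$$\sum_{|y|\le X}J(y)=\frac{IX}{\zeta(3)}+O(X^{1-\eta}).$$

*Proof.* Let $W$ be $\sigma_\infty$ or $\Delta^{-1/2}$ on the indefinite octants, and $0$ elsewhere. Then $W$ varies slowly, and by (5) we have $W\ll\Delta^{-2/3}$ on $[-1,1]^3$. We compare
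$$\sum_{|x|\le X}\mathfrak S(x)W(x/X)\qquad\text{with}\qquad2\kappa X^3\int_{[-1,1]^3}W.$$

Let $K=\lfloor X^{1/4000}\rfloor$. In the region $\min_i|t_i|\le1/K$ we have $W(t)\ll K^{-1/3}\Delta(t)^{-1}$. By (1) and (2), this region contributes $O(X^{3+\varepsilon}K^{-1/3})$ to the sum. Integrating $\Delta^{-2/3}$ gives the same bound for its contribution to the other side.

Cut the rest of $[-1,1]^3$ into $O(K^6)$ cubes of side $K^{-2}$. On each, $W$ is $O(K^2)$ and is constant up to a factor $1+O(1/K)$. By Proposition 6, the two quantities therefore differ by
$$O\big(X^{3+\varepsilon}K^{-1/3}+K^8X^{3-1/400}\big)=O(X^{3-\eta}).$$
Homogeneity and Lemma 1(a) give the first two claims.

For the third, use the same argument with $W=J$ and with the indicator of $\mathcal P$ in place of $\mathfrak S$. By Möbius inversion, its sum over a box is $\operatorname{vol}\mathcal B/\zeta(3)+O(X^2)$. ∎

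## 5. Proof of the Theorem

### An upper bound in boxes

For $X,Y\ge1$ we claim that
$$N(X,Y):=\sum_{x\in\mathcal P,\ |x|\le X}C_x(Y)\ll X^2Y(\log\log4X)^2.\tag{11}$$
If $Y\le X$, then (3) gives $N(X,Y)\le\sum_{|y|\le Y}L_y(X)\ll\sum_{|y|\le Y}X^2|y|^{-2}\ll X^2Y$. If $Y\ge X$, sum (7) using the second estimate of Corollary 7.

### Smallest points

Let $\mathcal L$ denote a fixed power of $\log B$, possibly different at each occurrence. For $1\le X\le B$ we claim that
$$\sum_{x\in\mathcal P,\ |x|\le X}\frac1{\lambda(x)}\ll\mathcal LX^2,\qquad\sum_{y\in\mathcal P,\ |y|\le X}\frac1{\lambda'(y)}\ll\mathcal LX^2.\tag{12}$$
Terms with $\lambda>X$ or $\lambda'>X$ contribute $O(X^2)$. By dyadic summation it is enough to show, for $1\le Z\le X$, that $O(\mathcal LZX^2)$ vectors have $\lambda\le Z$ or $\lambda'\le Z$.

At most $N(X,Z)$ vectors $x$ have $\lambda(x)\le Z$. At most $N(Z,X)$ vectors $y$ have a solution $x\in\mathcal P$ with $|x|\le Z$. Both numbers are $O(\mathcal LZX^2)$ by (11).

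Finally, suppose that $y\in\mathcal P$ has a primitive solution $x$ with $x_i=0$. Then $x_jy_j^2=-x_ky_k^2$, so $|x_j|$ and $|x_k|$ are squares. There are $O(Z)$ such $x$ with $|x|\le Z$, and each serves $O(X^2)$ vectors $y$. This proves (12).

### The two main terms

The number $4N_U(B)$ counts the solutions $(x,y)\in\mathcal P^2$ with $|x|^2|y|\le B$. For $1\le T\le B^{1/3}$, let $N_1$ count those with $|x|\le T$, and $N_2$ those with $|y|\le T$. A fibre over a vector of $\mathcal P$ has $O(1)$ points with a zero coordinate, so
$$N_1=\sum_{x\in\mathcal P,\ |x|\le T}C_x(B/|x|^2)+O(B),\qquad N_2=\sum_{y\in\mathcal P,\ |y|\le T}L_y\big(\sqrt{B/|y|}\big)+O(B).$$

Insert (6) and (3). By Cauchy's inequality, (2) and (12), the errors from $X/2<|x|\le X$ total
$$\ll\mathcal L\,\frac{B^{1/2}}X\Big(\sum_x\frac{\tau(\Delta)^{O(1)}m^{1/2}X^3}\Delta\Big)^{1/2}\Big(\sum_x\frac1{\lambda(x)}\Big)^{1/2}\ll\mathcal LB^{1/2}X^{3/2}.$$
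Here we used $(X^3/\Delta)^{1/2}\ll X^3/\Delta$. By (12), the errors from $X/2<|y|\le X$ total $O(\mathcal L(B/X)^{1/2}X^2)$, which is the same bound.

The main terms are given by Corollary 7 and partial summation. We obtain
$$N_1=2\kappa IB\log T+O(B+\mathcal LB^{1/2}T^{3/2}),$$
$$N_2=\kappa IB\log T+O(B+\mathcal LB^{1/2}T^{3/2}).$$
Choose $T=B^{1/3}(\log B)^{-\theta}$, with the constant $\theta$ so large that both errors are $O(B)$.

### The remaining solutions

At most $N(T,T)\ll B(\log\log B)^2$ solutions are counted twice. The solutions not counted have $T<|x|<(B/T)^{1/2}$. This interval is covered by $O(\log\log B)$ ranges $X/2<|x|\le X$. By (11), each range contributes at most $N(X,4B/X^2)\ll B(\log\log B)^2$. Hence
$$4N_U(B)=3\kappa IB\log T+O\big(B(\log\log B)^3\big)=\kappa IB\log B+O\big(B(\log\log B)^3\big).$$
Since $I/4=12\pi-14$, this is the asymptotic formula.

### Peyre's constant

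The predicted constant [P] is $\alpha\beta\,\tau_\infty\prod_p\tau_p$.

Over $\mathbb Z$, the projection to the $y$-plane makes $V$ the $\mathbb P^1$-bundle attached to the kernel of $(y_0^2,y_1^2,y_2^2):\mathcal O^3\to\mathcal O(2)$. So $V$ has good reduction everywhere and is rational, and hence satisfies weak approximation. Its geometric Picard group is freely generated by the hyperplane classes $H_x,H_y$, with trivial Galois action. Thus $\beta=1$.

The classes $H_x,H_y$ are effective and not big, so they span the effective cone. As $-K_V=2H_x+H_y$,
$$\alpha=\int_0^\infty\!\!\int_0^\infty e^{-2u-v}\,du\,dv=\tfrac12.$$
Counting the points of the bundle over $\mathbb F_p$ gives
$$\tau_p=\Big(1-\frac1p\Big)^2\frac{(p^2+p+1)(p+1)}{p^3}=(1-p^{-2})(1-p^{-3}).$$

Finally, write $x=r\hat x$ and $y=s\hat y$, where $(\hat x,\hat y)$ runs over representatives of $V(\mathbb R)$ with $|\hat x|=|\hat y|=1$. By homogeneity, the Leray measure is $|r|\,dr\,ds$ times Peyre's real measure. Integrating over $r,s\in[-1,1]$ gives $I=2\tau_\infty$.

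Peyre's constant is therefore $\kappa I/4$, and the Theorem is proved. ∎
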